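\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bC}{\mathbf C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ex}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Sing}{Sing}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{defn}[lem]{Definition}

\title[Prescribed singular sets in codimensions one and two]{Area-minimizing currents with prescribed singular sets in codimensions one and two}
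\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\bC$ be a strictly minimizing hypercone with an isolated singularity, or a complex hypersurface cone in $\C^{m+1}$ of degree $2\le k\le m$ with an isolated singularity. For every closed $K\subset\R^\ell$ we construct an area-minimizing current, in a smooth nearly Euclidean metric, with singular set $\{0\}\times K$ and tangent cone $\bC\times\R^\ell$. This was known for quadratic hypercones. The complex cones give fractal singular sets in codimension two in every dimension $d\ge5$, where previously $d\ge 8$ was required.
\end{abstract}
\maketitle

\section{Introduction}
The singular set of a $d$-dimensional area-minimizing integral current has Hausdorff dimension at most $d-2$ \cite{Alm}, and at most $d-7$ in codimension one \cite{Fed}. Almgren asked whether it can be a Cantor set of non-integer dimension \cite[Problem 5.4]{GMT}.

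For smooth metrics, the answer is yes when $d\ge3$ and the codimension is at least three \cite{Liu1,Liu2}. It is also yes for hypersurfaces with $d\ge8$: Liu \cite{Liu3} recently proved that Simon's stable hypersurfaces \cite{Simon}, which are modeled on the quadratic Lawson cones, are area-minimizing. Adding a flat factor gives examples in codimension two for $d\ge8$. The dimensions $3\le d\le7$ are listed as open in \cite{Liu3}.

We extend the hypersurface result to cones without symmetry, and we settle codimension two for $d=5,6,7$. A cone is \emph{regular} if its link is a smooth closed embedded submanifold of the sphere. The Euclidean metric is denoted by $g_0$.

\begin{defn}\label{defreal}
A non-flat oriented regular cone $\bC^n\subset\R^N$ \emph{realizes all closed sets} if the following holds. For every $\ell\ge1$, closed $K\subset\R^\ell$, $j\in\mathbb N$ and $\eps_0>0$, there are a smooth metric $g$ on $\R^N\times\R^\ell$ and an $(n+\ell)$-dimensional multiplicity one locally integral current $M$ without boundary such that:
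\begin{enumerate}
\item $\|g-g_0\|_{C^j(\R^{N+\ell})}<\eps_0$, and $g-g_0$ vanishes to infinite order on $\{0\}\times K$;
\item $M$ is area-minimizing in $g$;
\item $\Sing M=\{0\}\times K$, and $\bC\times\R^\ell$ is the unique tangent cone of $M$ at every singular point.
\end{enumerate}
\end{defn}

Each side of a regular area-minimizing hypercone is foliated by the dilates of a smooth hypersurface \cite{HS}. This hypersurface approaches the cone like a power $r^\gamma$, possibly times $\log r$. We call the two powers the \emph{decay exponents} of the cone; see Fact \ref{fcths}.

\begin{thm}\label{thmh}
Let $\bC^n\subset\R^{n+1}$ be a non-flat regular area-minimizing hypercone whose decay exponents exceed $-n/2$. Then $\bC$ realizes all closed sets, and the currents $M$ are also area-minimizing mod $2$. The condition on the exponents holds whenever $\bC$ is strictly minimizing, whenever $\bC$ is not strictly stable, and whenever $n=7$.
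\end{thm}

\begin{thm}\label{thmc}
Let $F$ be a homogeneous polynomial of degree $k$ on $\C^{m+1}$, with $2\le k\le m$, whose only critical point is $0$. Then the cone $\{F=0\}$ realizes all closed sets.
\end{thm}

Taking the quadric cone in $\C^3$ and $\ell=d-4$ gives the following.

\begin{cor}\label{cor}
Let $d\ge5$. Every closed subset of $\R^{d-4}\subset\R^{d+2}$ is the singular set of a $d$-dimensional area-minimizing integral current in a smooth metric on $\R^{d+2}$. In particular, Cantor sets of every dimension in $[0,d-4]$ occur.
\end{cor}

Even for $d\ge8$, the earlier examples in codimension two reach only dimension $d-7$. Theorem \ref{thmh} covers every area-minimizing Lawson cone, as well as the strictly minimizing cones over isoparametric hypersurfaces; see \cite{Lin,Law,TZ}. Our currents are not the ones constructed by Simon, so we say nothing about the single example of his that is excluded in \cite[Theorem 1]{Liu3}. We do not settle codimension two for $d=3,4$, nor the case of analytic metrics; see Section \ref{secdisc}.

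\subsection{Earlier work and sketch of proof}
The shape of the examples is due to Simon \cite{Simon}. Over $y\notin K$ one replaces $\bC$ by a smooth minimal submanifold $\lambda(y)S$ asymptotic to $\bC$, where $\lambda$ vanishes rapidly on $K$, and one absorbs the resulting errors into the metric. Slowly varying Hardt--Simon leaves also appear in \cite{Sz,HSp}. Simon solves the symmetric minimal surface equation exactly near the axis, and Liu verifies an explicit subcalibration. Both steps use the $O(a)\times O(b)$ symmetry of the Lawson cones.

Our proof has three steps and uses no symmetry.

First, we solve the minimal surface system only to infinite order in $\rho=(|x|^2+\lambda^2)^{1/2}$. The remaining mean curvature is removed by a smooth conformal factor.

Second, we observe that the family $\lambda(y)S$ is exactly calibrated in a sheared metric $g_1$, which is not smooth along $\{0\}\times K$. Up to an exact form, the area integrands of $g_1$ and of the true metric differ by a quadratic error with coefficient about $\rho^2$.

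Third, we modify the calibration of $S$ so that it has a quadratic margin with coefficient $\rho^\kappa$, for some $\kappa<2$. This margin absorbs the error. Allowing the margin to degenerate at the axis is essential, because the quadric cone in $\C^3$ is not strictly stable.

Margins for hypercones are closely related to Lawlor's calibrations \cite{Law} and to the quantitative subcalibrations of \cite{DPM,Liu0,Niu}. Correcting an integrand by an exact form near an extremal is classical; see \cite{Fed75}. Enlarging the metric in order to cut off a calibration is an idea we take from Zhang \cite{Zh}.

\subsection{Overview of the paper}
Section \ref{secpre} defines admissible smoothings and states the general result, Theorem \ref{thmg}. Section \ref{secadm} verifies admissibility for the two families of cones. Section \ref{seccur} constructs the current, and Section \ref{secmet} constructs the metric. Section \ref{secend} completes the proofs, and Section \ref{secdisc} discusses what remains open.

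\section{Preliminaries}\label{secpre}
\subsection{Notation}
We write $z=(x,y)\in\R^N\times\R^\ell$, $d=n+\ell$, $\dd y=\dd y_1\wedge\dots\wedge \dd y_\ell$ and $\jp=(1+|p|^2)^{1/2}$. Oriented planes are identified with unit simple multivectors. Positive constants $c,C$ may change from line to line, and $A\approx B$ means $cB\le A\le CB$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. A current is area-minimizing if adding a compactly supported integral cycle never decreases its mass.

\subsection{Calibrations}
\begin{fact}\label{fctcal}
Let $g$ be a continuous metric on $\R^{N+\ell}$. Let $\Phi$ be a bounded measurable $d$-form with $\dd\Phi=0$ weakly, such that almost everywhere $\Phi(\xi)\le|\xi|_g$ for all simple $\xi$. Let $M$ be a locally integral $d$-current with tangent $\vec M$. Suppose that
\[
\operatorname*{ess\,lim}_{z'\to z}\Phi(z')(\vec M(z))=|\vec M(z)|_g\quad\text{for }\|M\|\text{-a.e. }z.
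\]
Then $M$ is area-minimizing in $g$.
\end{fact}
\begin{proof}
The mollifications $\Phi_r$ are smooth and closed, so they vanish on compactly supported cycles. Their comass is at most $1+o(1)$ on compact sets. By dominated convergence, their integrals over any bounded piece of $M$ tend to the mass of that piece.
\end{proof}

\subsection{Admissible smoothings}
Let $\bC^n\subset\R^N$ be a non-flat oriented regular cone with $n\ge2$. A \emph{smoothing} of $\bC$ is a smooth, properly embedded, oriented submanifold $S\subset\R^N$ without boundary and with $0\notin S$, which outside a compact set is the oriented normal graph over $\bC$ of a section $v$ with $|\nabla^jv|\le C_j|p|^{-j}$ for all $j\ge0$.

For such $S$, the normal part $p^\perp$ of the position vector satisfies $|\nabla^jp^\perp|\le C_j\jp^{-j}$. The nearest point projection $\pi_S$ is defined on a neighborhood $\{\dist(p,S)<c\jp\}$, where $|D^j\pi_S|\le C_j\jp^{1-j}$ for $j\ge 1$.

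Let $\tau_q$ be the oriented tangent plane of $S$ at $q$. For $p\in\R^N$ and an oriented $n$-plane $\zeta$, define the \emph{excess}
\[
\ex(p,\zeta)=\min\Big\{1,\ \inf_{q\in S}\Big(\frac{|p-q|^2}{\jp^2}+|\zeta-\tau_q|^2\Big)\Big\}.
\]

\begin{defn}\label{defadm}
A smoothing $S$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $S$ is calibrated by a weakly closed $n$-form $\phi$ of comass one, whose coefficients are homogeneous of degree $0$ and continuous on $\R^N\setminus\{0\}$.
\item[(A2)] $S$ has no nonzero normal Jacobi field of size $O(\jp^{-n})$.
\item[(A3)] There are $\kappa\in(0,2)$ and a locally Lipschitz $(n-1)$-form $\mu$ on $\R^N$ such that, for almost every $p$, all $\zeta$ and all unit covectors $\vartheta$,
\begin{gather}
\dd\mu(\zeta)\ge\jp^\kappa\big(c\,\ex(p,\zeta)-C(1-\phi(\zeta))\big),\label{eqlow}\\
|\dd\mu(\zeta)|+\jp^{-1}|(\vartheta\wedge\mu)(\zeta)|\le C\jp^\kappa\,\ex(p,\zeta).\label{equp}
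\end{gather}
\end{itemize}
\end{defn}
By homogeneity and continuity, $\phi$ also calibrates $\bC$ and every dilate of $S$.

\begin{thm}\label{thmg}
A cone with an admissible smoothing realizes all closed sets.
\end{thm}

\subsection{Linear theory}
Let $C^{j,1/2}_\beta$ be the scale-invariant weighted H\"older space of sections of size $O(\jp^\beta)$ on $S$. We use the standard Fredholm theorem for asymptotically conical manifolds \cite{LM}; see \cite{Mar} for H\"older spaces.

\begin{fact}\label{fctlin}
Let $L$ be the scalar Laplacian or the Jacobi operator of a minimal smoothing $S$. For $\beta$ outside a discrete set of exceptional weights, $L:C^{2,1/2}_\beta\to C^{0,1/2}_{\beta-2}$ is Fredholm. Its image is the annihilator of the kernel of $L$ in $C^{2,1/2}_{2-n-\beta}$.
\end{fact}
If $S$ is admissible and $\beta>2$, that kernel is trivial, by the maximum principle or by (A2). So $L$ has a bounded linear right inverse for each non-exceptional $\beta>2$. By Schauder estimates, this right inverse is bounded $C^{j,1/2}_{\beta-2}\to C^{j+2,1/2}_\beta$ for every $j$.

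\section{Admissibility of the two families}\label{secadm}
\subsection{Hypercones}
Let $\bC^n\subset\R^{n+1}$ be a non-flat regular area-minimizing hypercone. Let $\Lambda<0$ be the first eigenvalue of $-(\Delta+|A|^2)$ on its link, and put
\[
\gamma^\pm=-\frac{n-2}2\pm\sqrt{\frac{(n-2)^2}4+\Lambda}<0 .
\]
Strict stability means $\gamma^+\ne\gamma^-$. The following is \cite[(1.9), Theorem 2.1, Remark 2.2, Theorem 3.2]{HS}, combined with interior elliptic estimates. See also \cite[Section 2]{Niu}.

\begin{fact}\label{fcths}
The two components of $\R^{n+1}\setminus\bC$ are foliated by the dilates of minimal smoothings $S_1$ and $S_2$, with $\dist(0,S_i)=1$. There are $\gamma_i\in\{\gamma^+,\gamma^-\}$ and functions $b_i(r)=r^{\gamma_i}$ or $b_i(r)=r^{\gamma_i}(1+\log r)$ on $[1,\infty)$ with the following property. On $S_i$, the Jacobi field $\psi=|p^\perp|$ satisfies
\[
\psi\approx\dist(p,\bC)\approx b_i(|p|),\qquad|\nabla\psi|\le C\psi/|p|.
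\]
If $\bC$ is strictly minimizing, then $\gamma_1=\gamma_2=\gamma^+$.
\end{fact}
The $\gamma_i$ are the decay exponents. Note that $\gamma_i\le rb_i'/b_i\le1$.

\begin{lem}\label{lemh}
If $\gamma=\min\{\gamma_1,\gamma_2\}>-n/2$, then $S=S_1$ is admissible.
\end{lem}
\begin{proof}
Let $X$ be the unit normal field of the foliation, oriented so that it is continuous across $\bC\setminus\{0\}$. Let $p^T$ be the part of $p$ tangent to the leaves. The derivatives of $X$ along the leaves are $O(1/|p|)$. Since $X$ is homogeneous of degree $0$,
\[
(p\cdot X)D_XX=-D_{p^T}X=-\nabla^{\rm leaf}(p\cdot X).
\]
Thus $|DX|\le C/|p|$ by Fact \ref{fcths}. The leaves are minimal, so $\phi=\iota_X\vol$ satisfies (A1).

If $f=O(\jp^{-n})$ is a Jacobi field on $S$, then $f/\psi\to0$ at infinity and $\di(\psi^2\nabla(f/\psi))=0$. The maximum principle gives $f=0$, which is (A2).

For (A3) we first construct a substitute for $\dist(\cdot,S)$ adapted to the foliation. Define $\sigma(p)>0$ by $p\in\sigma S_i$. Then $|\nabla\sigma|=1/\psi(p/\sigma)\approx1/b_i(|p|/\sigma)$. Put
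\[
h=\sigma\, b_i(|p|/\sigma),\qquad b=b_1(\jp),
\]
with $h=0$ on $\bC$. Then $h\approx\dist(p,\bC)$, and both $h$ and $b$ are Lipschitz. Let $\Theta=\min\{|\sigma-1|,\frac12\}$ on the side containing $S$, and $\Theta=\frac12$ elsewhere. Set
\[
u=\Theta\sqrt{b^2+h^2}.
\]

Where $\Theta<\frac12$ we have $b\approx h\approx1/|\nabla\sigma|$. Hence $u$ is Lipschitz, and $u\le C\dist(p,S)$ because $u=0$ on $S$. Conversely, where $\Theta<\frac12$, the gradient line of $\sigma$ from $p$ reaches $S$ within length $C\Theta b$. Where $\Theta=\frac12$, we have $\dist(p,S)\le C(\dist(p,\bC)+b)$. Thus $u\approx\dist(p,S)$.

Write $a=u/\jp$, which is bounded, and let $\nu$ be the oriented unit normal of $\zeta$. The bound on $DX$ gives
\begin{equation}\label{eqeh}
\ex(p,\zeta)\approx a^2+|\nu-X|^2,\qquad1-\phi(\zeta)=\tfrac12|\nu-X|^2 .
\end{equation}
Choose $\kappa\in(0,2)$ with $n+\kappa-2+2\gamma>0$, and define
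\[
B=\jp^{\kappa-2}u^2=\jp^\kappa a^2,\qquad\mu=B\,\iota_p\phi .
\]
Homogeneity gives $\dd\iota_p\phi=n\phi$. Using also $p^T\cdot X=0$, we find
\begin{equation}\label{eqdmu}
\dd\mu(\zeta)=(nB+p^T\cdot\nabla B)\,X\cdot\nu-(X\cdot\nabla B)\,p^T\cdot(\nu-X).
\end{equation}
The functions $\sigma$ and $\Theta$ are constant on leaves. So $p^T\cdot\nabla\log h$ and $p^T\cdot\nabla\log b$ lie in $[\gamma,1]$, and
\[
(n+\kappa-2+2\gamma)B\le nB+p^T\cdot\nabla B\le(n+2)B.
\]
Also $|p||\nabla B|\le C\jp^\kappa a$ and $|\mu|\le \jp^{\kappa+1}a^2$. Inserting these bounds and \eqref{eqeh} into \eqref{eqdmu} gives \eqref{equp}, and also
\[
\dd\mu(\zeta)\ge\jp^\kappa\big(ca^2-Ca|\nu-X|-C|\nu-X|^2\big).
\]
Young's inequality now gives \eqref{eqlow}.
\end{proof}

\subsection{Complex cones}
\begin{lem}\label{lemc}
For $F$ as in Theorem \ref{thmc}, $S=\{F=1\}$ is an admissible smoothing of $\{F=0\}$, with $\kappa=1$.
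\end{lem}
\begin{proof}
Here $n=2m$. Since $|\dd F|\approx|p|^{k-1}$, the implicit function theorem shows that $S$ is a smoothing, with $v=O(|p|^{1-k})$. For (A1) take $\phi=\omega^m/m!$, where $\omega$ is the K\"ahler form.

The second variation of a complex submanifold in the normal direction $Y$ is a positive multiple of $\int|\bar\partial Y|^2$ \cite{Sms}. By a cutoff argument, a Jacobi field $Y=O(\jp^{-n})$ is therefore holomorphic. Then $\dd F(Y)$ is a holomorphic function on $S$ that tends to $0$ at infinity, so it vanishes. This is (A2).

For (A3), put $f=F-1$, $u=|f|^2$, $q=k-\frac32$ and $b=\jp^{-2q}$. With $\dd^c=\frac i2(\bar\partial-\partial)$, define
\[
\mu=(b\,\dd^cu-u\,\dd^cb)\wedge\omega^{m-1}.
\]
Then
\begin{equation}\label{eqdmuc}
\dd\mu=\big(b\,i\,\dd f\wedge\dd\bar f-u\,i\partial\bar\partial b+\Xi\big)\wedge\omega^{m-1},\qquad\Xi=\dd b\wedge\dd^cu-\dd u\wedge\dd^cb ,
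\end{equation}
and $\Xi$ has no $(1,1)$ part. Let $\dd f_\zeta$ be the restriction of $\dd f$ to $\zeta$, and set
\[
a(p,\zeta)=\jp^{-k}|f|+\jp^{1-k}|\dd f_\zeta| .
\]
This function is bounded, is Lipschitz at scale $\jp$, and vanishes at $(p,\tau_p)$ for $p\in S$. Hence $a^2\le C\ex$. Every term of $\dd\mu(\zeta)$ and of $(\vartheta\wedge\mu)(\zeta)$ is quadratic in $(f,\dd f_\zeta)$, and $2k-2-2q=1$. This gives \eqref{equp} with $\kappa=1$.

Suppose now that $\zeta$ is a complex hyperplane with its complex orientation. Where $\jp^{-k}|f|$ is small we have $|\dd f|\approx\jp^{k-1}$, so $\ex\le Ca^2$. The trace of the complex Hessian of $b$ on $\zeta$ is
\[
-q\jp^{-2q-2}\Big(m-(q+1)\frac{|p^\zeta|^2}{\jp^2}\Big)\le-q\big(m-k+\tfrac12\big)\jp^{-2q-2},
\]
where $p^\zeta$ is the projection of $p$ to $\zeta$. Since $k\le m$, this trace is negative. The term $\Xi$ does not contribute on $\zeta$, so \eqref{eqdmuc} gives
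\begin{equation}\label{eqcx}
\dd\mu(\zeta)\ge c\jp a^2\ge c\jp\,\ex(p,\zeta).
\end{equation}

For general $\zeta$, let $v_1,v_2$ be an oriented orthonormal basis of its normal plane. Then $1-\phi(\zeta)=\frac12|iv_1-v_2|^2$. So the complex hyperplane $\zeta'$ orthogonal to $v_1$ and $iv_1$ satisfies $|\zeta-\zeta'|^2\le2(1-\phi(\zeta))$.

On the Grassmannian, the function $\jp^{-1}\dd\mu$ has bounded second derivatives and is $O(\ex)$. Since $\sqrt\ex$ is $1$-Lipschitz in $\zeta$, the gradient of this function is $O(\sqrt\ex)$. Therefore
\[
|\dd\mu(\zeta)-\dd\mu(\zeta')|\le C\jp\big(\sqrt{\ex(p,\zeta)}+|\zeta-\zeta'|\big)|\zeta-\zeta'| .
\]
Apply \eqref{eqcx} to $\zeta'$, and use $\ex(p,\zeta')\ge\frac12\ex(p,\zeta)-|\zeta-\zeta'|^2$ and Young's inequality. This proves \eqref{eqlow}.
\end{proof}

\section{Construction of the current}\label{seccur}
From here to the end of the proof of Theorem \ref{thmg}, $S$ is an admissible smoothing, $K\subset\R^\ell$ is closed, and $U=\R^\ell\setminus K$. Fix $0<\delta<1-\kappa/2$ such that no number $j-\delta$ with $j\in\mathbb Z$ is an exceptional weight for either operator in Fact \ref{fctlin}.

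\subsection{Symbol classes}
Choose a smooth $h\ge0$ on $\R^\ell$ with zero set $K$, bounded together with all its derivatives. For a parameter $t\in(0,1]$, put $\lambda=t\exp(-1/h)$ on $U$ and $\lambda=0$ on $K$. Then
\begin{equation}\label{eqlam}
|D^i\lambda|\le C_{i,\theta}\,\lambda^{1-\theta}\qquad\text{for all }i\ge0,\ \theta\in(0,1).
\end{equation}
\emph{All constants below are independent of $t$.} We write $\lambda_a=\partial\lambda/\partial y_a$ and $\rho=(|x|^2+\lambda^2)^{1/2}$. Over $U$ we use the variable $p=x/\lambda(y)$, so that $\rho=\lambda\jp$.

\begin{defn}
A smooth function $f(p,y)$ on $S\times U$ or $\R^N\times U$, depending on $t$, belongs to $\cS^k$ if
\[
|\nabla_p^jD_y^if|\le C_{i,j,\theta}\,\lambda^{-\theta}\rho^k\jp^{-\delta-j}\quad\text{on }\{\rho\le20\}
\]
for all $i,j\ge0$ and $\theta>0$. The class $\cB^k$ is defined in the same way, without the factor $\jp^{-\delta}$. We set $\cS^\infty=\bigcap_k\cS^k$. A tensor belongs to a class if its components in the coordinates $(x,y)$ do.
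\end{defn}

The following properties are immediate from \eqref{eqlam} and the identities $\partial_x=\lambda^{-1}\partial_p$ and $\partial_{y_a}|_x=\partial_{y_a}|_p-(\lambda_a/\lambda)\,p\cdot\partial_p$.
\begin{itemize}
\item[(S1)] $\cS^{k+1}\subset\cS^k\subset\cB^k$ and $\cB^j\cS^k\subset\cS^{j+k}$. Both $\rho$ and $\lambda_a\jp$ lie in $\cB^1$.
\item[(S2)] If $f\in\cS^k$, then $|f|\le C\lambda^{\delta/2}\rho^{k-\delta}$. In particular, elements of $\cS^1$ are uniformly small when $t$ is small.
\item[(S3)] In the coordinates $(x,y)$, $\partial_x$ maps $\cS^{k+1}$ to $\cS^k$, and $\partial_y$ preserves $\cS^k$.
\item[(S4)] An element of $\cS^k$ supported in $\{\rho\ge c\}$ lies in $\cS^\infty$. All $(x,y)$-derivatives of an element of $\cS^\infty$ are $O(\lambda^{\delta/2}\rho^j)$ for every $j$, so it extends smoothly by zero over $K$.
\end{itemize}

Fix a cutoff $\eta(p)$ with $|D^j\eta|\le C_j\jp^{-j}$, supported in the domain of $\pi_S$ and equal to $1$ near $S$. We choose it so that $\jp$ and $\langle\pi_Sp\rangle$ differ by a factor less than $1.1$ on its support. A function $f$ on $S\times U$ extends to $\hat f(p,y)=\eta(p)f(\pi_Sp,y)$, and this preserves the classes.

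\subsection{Solving the minimal surface system to infinite order}
Let $w(p,y)$ be a normal vector field on $S$ with $|w|/\jp+|\nabla w|\le c_0$, where $c_0$ is a small constant. Set
\[
M_w=\{(\lambda(y)(p+w(p,y)),y):p\in S,\ y\in U\}\cup(\bC\times K).
\]

\begin{lem}\label{lemw}
There is $w\in\jp\cS^2$, supported in $\{\rho\le\frac12\}$, such that the Euclidean mean curvature vector of $M_w$ over $U$ lies in $\cS^\infty$.
\end{lem}
\begin{proof}
Let $J$ be the Jacobian of $p\mapsto p+w$ on $S$, and let $P$ be the projection onto the normal space of its image in $\R^N$. Both are smooth functions of $p$, $w/\jp$ and $\nabla w$, with uniform bounds at scale $\jp$. Write $w_a=\partial w/\partial y_a$. The area of $M_w$ over $U$ is
\[
\int_U\int_S\lambda^n(J+\cN),\qquad\cN=J\Big(\sqrt{\det(\delta_{ab}+Z_a\cdot Z_b)}-1\Big),
\]
where
\[
Z_a=P\big(\lambda_a(p+w)+\lambda w_a\big).
\]
Let $\cE(w)$ be the Euler--Lagrange expression of this functional, multiplied by $\lambda^{-n}\jp$. We claim that for $k\ge2$, $w\in\jp\cS^2$ and $w'\in\jp\cS^k$,
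\begin{equation}\label{eqstep}
\cE(0)\in\cS^2,\qquad\cE(w+w')-\cE(w)+\jp Lw'\in\cS^{k+2},
\end{equation}
where $L$ is the Jacobi operator of $S$.

The contribution of $J$ to $\cE$ is a smooth function of $w/\jp$, $\nabla w$ and $\jp\nabla^2w$. It vanishes at $w=0$, and its linearization there is $-\jp L$. So it satisfies \eqref{eqstep} by Taylor's formula and (S1).

The contribution of $\cN$ is
\begin{equation}\label{eqN}
\jp\big(\cN_w-\di_S\cN_{\nabla w}-\lambda^{-n}\textstyle\sum_a\partial_{y_a}(\lambda^n\cN_{w_a})\big).
\end{equation}
At $w=0$ we have $Z_a=\lambda_ap^\perp\in\cS^1$. By (S1), $Z(w)\in\cS^1$ and $Z(w+w')-Z(w)\in\cS^{k+1}$. The partial derivatives of $Z$ with respect to $w/\jp$, $\nabla w$ and $w_a/\jp$ lie in $\cB^1$, and they change by an element of $\cS^{k+1}$ when $w$ is replaced by $w+w'$. Since $\cN$ vanishes to second order at $Z=0$, the quantities $\jp\cN_w$, $\cN_{\nabla w}$ and $\jp\cN_{w_a}$ lie in $\cS^2$ and change by an element of $\cS^{k+2}$. The same then holds for \eqref{eqN}. This proves \eqref{eqstep}.

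We now define $w^{(k)}$ for $k=2,4,6,\dots$ inductively. Suppose that $E_k=\cE(\sum_{j<k}w^{(j)})$ lies in $\cS^k$. Apply the right inverse of $L$ with weight $k+1-\delta>2$ to $\chi(\rho)E_k/\jp$, for each $y$. This operator does not depend on $y$ or $t$, so the result $\tilde w^{(k)}$ lies in $\jp\cS^k$. Put
\[
w^{(k)}=\chi(\rho/\eps_k)\,\tilde w^{(k)},\qquad 0<\eps_k\le\tfrac14 .
\]
By (S4), the cutoffs produce only errors in $\cS^\infty$. Hence $E_{k+2}\in\cS^{k+2}$ by \eqref{eqstep}.

As $\eps_k\to0$, $w^{(k)}/\jp$ tends to $0$ in every seminorm of $\cS^{k-1}$. Choose $\eps_k$ so that the seminorms with $i,j\le k$ and $\theta=\delta/k$ are at most $c_12^{-k}$, where $c_1$ is a small constant. By (S2), all partial sums then satisfy the smallness condition on $w$. As in Borel's lemma, $w=\sum_kw^{(k)}$ converges, and $w-\sum_{j<k}w^{(j)}\in\jp\cS^k$ for every $k$. Thus $\cE(w)\in\cS^\infty$ by \eqref{eqstep}.

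Finally, by the first variation formula, $\cE(w)$ equals $-\rho(J+\cN)$ times the projection of the mean curvature vector to the normal space of $S$. On the normal space of $M_w$, this projection has an inverse in $\cB^0$.
\end{proof}

Fix this $w$ and put $M=M_w$. Define
\[
\Psi(x,y)=(x+\lambda\hat w,\,y)
\]
over $U$, and let $\Psi$ be the identity over $K$. Then $\lambda\hat w\in\cS^3$ and $D\Psi-I\in\cS^2$. For small $t$, $\Psi$ is a $C^1$ diffeomorphism of $\R^{N+\ell}$. It is smooth off $\{0\}\times K$, equals the identity on $\{\rho\ge0.6\}$, and maps $M_0$ to $M$. Here $M_0$ is $M_w$ with $w=0$.

\begin{lem}\label{lemsing}
For small $t$, $M_0$ and $M$ are multiplicity one locally integral currents without boundary. Their singular set is $\{0\}\times K$, and their unique tangent cone at each singular point is $\bC\times\R^\ell$.
\end{lem}
\begin{proof}
It suffices to treat $M_0$, since $D\Psi=I$ over $K$. It is smooth over $U$. Where $|x|\ge C\lambda$, it is the graph over $\bC\times\R^\ell$ of $\lambda v(x/\lambda)$. By \eqref{eqlam}, all derivatives of this function are $O(\lambda^{1/2})$ on $\{|x|\ge c\}$. So $M_0$ is smooth off $\{0\}\times K$.

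Locally in $y$, the mass of $M_0$ in $\{|x|<r\}$ is $O(r^n)$. Since $n\ge2$, a cutoff argument gives $\partial M_0=0$. At $y_0\in K$ we have $\lambda(y)=o(|y-y_0|)$ and $D\lambda(y_0)=0$. Hence the blow-ups at $(0,y_0)$ converge to $\bC\times\R^\ell$, which is not a plane.
\end{proof}

\section{The metric and its area integrand}\label{secmet}
We work with $M_0$, and transport the result by $\Psi$ at the end. Throughout, $t$ is small.

\subsection{The sheared metric}
Let $V_a=\lambda_a\widehat{p^\perp}\in\cS^1$ over $U$, and $V_a=0$ over $K$. Define the continuous metric
\[
g_1=\Big|\dd x-\sum_aV_a\,\dd y_a\Big|^2+\sum_a\dd y_a^2 .
\]
On all of $\{\rho\ge\frac12\}$ it is smooth, and every derivative of $g_1-g_0$ is $O(\lambda^{1/2})$.

The fields $\partial_{x_i}$ and $T_a=\partial_{y_a}+V_a$ form a $g_1$-orthonormal frame. Put $T=T_1\wedge\dots\wedge T_\ell$. We call a $d$-vector \emph{split} if it has the form $\zeta\wedge T$, with $\zeta$ an oriented $n$-plane in $\R^N$. The tangent plane of $M_0$ at $(\lambda p,y)$ is $\tau_p\wedge T$.

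Every $d$-plane meets $\R^N$ in dimension at least $n$. So a $g_1$-unit simple $d$-vector can be written as $\xi=\zeta\wedge\xi'$, where $\zeta$ is an oriented $n$-plane in $\R^N$, $\xi'$ is $g_1$-orthogonal to $\zeta$, and $s=\dd y(\xi')\in[0,1]$. With this notation, for any $n$-covector $\sigma$ on $\R^N$,
\begin{equation}\label{eqsplit}
(\sigma\wedge\dd y)(\xi)=s\,\sigma(\zeta),\qquad|\xi-\zeta\wedge T|_{g_1}^2=2(1-s).
\end{equation}
In particular, $\phi\wedge\dd y$ calibrates $M_0$ in $g_1$. By Fact \ref{fctcal}, $M_0$ is $g_1$-minimal over $U$. Its $g_1$-volume form is $\lambda^n\vol_S\wedge\,\dd y$.

We also use the retraction $\pi(x,y)=(\lambda\pi_S(x/\lambda),y)$ onto $M_0$, and the vector field $R(z)=z-\pi(z)\in\cB^1$. The field $R$ has no $y$-component. Along $M_0$ it vanishes, and $DR$ is the projection onto the normal space $N_pS\subset\R^N$ with kernel $TM_0$.

\subsection{The corrected metric}
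Set
\[
g'=\chi(\rho)\Psi^*g_0+(1-\chi(\rho))g_1 .
\]
We have $\Psi^*g_0-g_0\in\cS^2$, $g_0(\partial_{x_i},T_a)=V_a^i$ and $g_0(T_a,T_b)=\delta_{ab}+V_a\cdot V_b$. Therefore, in the frame $(\partial_{x_i},T_a)$,
\begin{equation}\label{eqblock}
g'-g_1\in\begin{pmatrix}\cS^2&\cS^1\\ \cS^1&\cS^2\end{pmatrix}.
\end{equation}
The determinant of a block matrix has no term linear in the off-diagonal blocks. Hence $g'$ and $g_1$ give inner products of split $d$-vectors that differ by an element of $\cS^2$.

\begin{lem}\label{lemg2}
There is $\varphi\in\cS^\infty$, supported in $\{\rho\le6\}$, such that $g_2=e^{2\varphi}g'$ has the following properties over $U$.
\begin{enumerate}
\item $M_0$ is $g_2$-minimal.
\item On $M_0$ we have $\vol_{g_2}-\vol_{g_1}=\dd\alpha_0$, where $\alpha_0=\lambda^n\iota_Y\vol_S\wedge\,\dd y$ for a tangent field $Y\in\jp\cS^2$ on $S$, supported in $\{\rho\le4\}$.
\end{enumerate}
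\end{lem}
\begin{proof}
On $M_0$ write $\vol_{g'}=(1+f)\vol_{g_1}$. Then $f\in\cS^2$, and $f$ is supported in $\{\rho\le2\}$. Use the right inverse with weight $4-\delta$ to solve $\Delta_Su=f$ with $u\in\jp^2\cS^2$. Put $Y=\chi(\rho/2)\nabla u$.

The function $f'=\di_SY-f$ is supported in $\{2\le\rho\le4\}$, so it lies in $\cS^\infty$, and $ff'=0$. Let $\varphi_1$ be the extension of $d^{-1}\log(1+f')$, and put $g''=e^{2\varphi_1}g'$. Then $\vol_{g''}=(1+\di_SY)\vol_{g_1}$ on $M_0$. This is (2) for $g''$.

Let $H$ be the $g''$-mean curvature vector of $M_0$. On $\{\rho<1\}$ we have $g''=\Psi^*g_0$, so there $H\in\cS^\infty$ by Lemma \ref{lemw}. On $\{\rho\ge\frac12\}$ we have $H\in\cS^1$, because $g''-g_1\in\cS^1$ and $M_0$ is $g_1$-minimal. Also $H=0$ for $\rho\ge5$. Thus $H\in\cS^\infty$ by (S4).

Let $H^\flat=g''(H,\cdot)$ and $\varphi_2=d^{-1}\widehat{H^\flat}(R)\in\cS^\infty$. Along $M_0$ we have $\varphi_2=0$ and $\dd\varphi_2=d^{-1}H^\flat$. The mean curvature of $M_0$ in $e^{2\varphi_2}g''$ is therefore $H-d\,(\nabla\varphi_2)^\perp=0$, and the volume form is unchanged. Take $\varphi=\varphi_1+\varphi_2$.
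\end{proof}

The metric $g_2$ also satisfies \eqref{eqblock}. It extends continuously by $g_0$ over $K$, and it equals $g_1$ on $\{\rho\ge6\}$.

\subsection{Comparison of the area integrands}
\begin{lem}\label{lemG}
There is a $(d-1)$-form $\alpha\in\cS^2$, supported in $\{\rho\le7\}$, with the following property. Over $U$, the function
\[
G(z,\xi)=|\xi|_{g_2}-|\xi|_{g_1}-\dd\alpha(\xi)
\]
satisfies
\begin{equation}\label{eqG}
|G(z,\xi)|\le\tfrac12(1-s)+Ct^{\delta/2}\rho^\kappa\,\ex(p,\zeta)
\end{equation}
for every $g_1$-unit simple $\xi$, with $s$ and $\zeta$ as in \eqref{eqsplit}.
\end{lem}
\begin{proof}
\emph{Step 1: the form.} At a point of $M_0$ with tangent plane $\xi_0=\tau_p\wedge T$, define the $d$-covector
\[
\Omega(\xi)=\frac{\langle\xi_0,\xi\rangle_{g_2}}{|\xi_0|_{g_2}}-\langle\xi_0,\xi\rangle_{g_1}.
\]
It agrees with $|\xi|_{g_2}-|\xi|_{g_1}$ to first order at $\xi_0$, and it restricts to $\dd\alpha_0$ on $M_0$. Set
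\[
\alpha=\eta\,\pi^*\alpha_0+\iota_R\hat\Omega .
\]

\emph{Step 2: size.} Call a component of a form \emph{full} if it contains all of $\dd y_1,\dots,\dd y_\ell$. By \eqref{eqblock}, $\Omega\in\cS^1$, and its values on split vectors lie in $\cS^2$. Since $V_a\in\cS^1$, the full components of $\Omega$ lie in $\cS^2$. Also $\eta\,\pi^*\alpha_0\in\cS^3$. So $\alpha\in\cS^2$, and its full components lie in $\cS^3$.

A full component of $\dd\alpha$ is a sum of $x$-derivatives of full components of $\alpha$ and $y$-derivatives of other components. By (S3), $\dd\alpha\in\cS^1$, and its full components lie in $\cS^2$.

Regard $G$ as a function of $z$ and of the components of the unit vector $\xi$ in the frame $(\partial_{x_i},T_a)$. We have shown that $G\in\cS^1$ and that the restriction of $G$ to split vectors lies in $\cS^2$. The same holds for their derivatives in $\xi$ and in $\zeta$, respectively.

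\emph{Step 3: first order vanishing.} Since $R=0$ on $M_0$, at points of $M_0$ we have
\[
\dd\alpha(v_1,\dots,v_d)=\pi^*\dd\alpha_0(v_1,\dots,v_d)+\sum_i\Omega(v_1,\dots,DR\,v_i,\dots,v_d).
\]
If all $v_i$ are tangent to $M_0$, only the first term survives. If one $v_i$ lies in $N_pS$ and the others are tangent, only the sum survives. In both cases the value is $\Omega(v_1,\dots,v_d)$. Thus $G$ and its derivative $D_\xi G$ along the Grassmannian vanish at $(z,\xi_0)$ for $z\in M_0$.

The submanifold $M_0$ is stationary for each of the three terms of $G$. As $G=D_\xi G=0$ along $M_0$, the first variation of $\int_{M_0}G$ in the direction of a compactly supported field $W$ equals $\int_{M_0}D_zG\cdot W$. Hence $D_zG(z,\xi_0)=0$ as well.

\emph{Step 4: Taylor expansion.} We may assume $\rho\le7$. Fix $y$, and write $\ex=\ex(p,\zeta)$ and $\eta_k=\lambda^{\delta/2}\rho^{k-\delta}$. Expand in $(p,\zeta)$ about a point $(q,\tau_q)$ with $q\in S$ that realizes the excess. By Steps 2 and 3,
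\[
|G(z,\zeta\wedge T)|\le C\eta_2\,\ex,\qquad|D_\xi G(z,\zeta\wedge T)|\le C\eta_1\sqrt\ex .
\]
When $\ex$ is not small, these bounds follow from Step 2 alone. Now expand from $\zeta\wedge T$ to $\xi$. By \eqref{eqsplit},
\[
|G(z,\xi)|\le C\big(\eta_2\,\ex+\eta_1\sqrt{\ex\,(1-s)}+\eta_1(1-s)\big)\le\tfrac12(1-s)+C(\eta_2+\eta_1^2)\,\ex
\]
for small $t$. Since $2-2\delta>\kappa$, we have $\eta_2+\eta_1^2\le Ct^{\delta/2}\rho^\kappa$.
\end{proof}

By (S2) and (S3), $\alpha$ extends by zero over $K$ to a $C^1$ form on $\R^{N+\ell}$.

\section{Completing the proofs}\label{secend}
\subsection{The final metric and its calibration}
For $y\in U$, let $\mu_\lambda$ be $\lambda^{n+\kappa}$ times the pullback of $\mu$ under $x\mapsto x/\lambda$. For $y\in K$, put $\mu_\lambda=0$. With a small parameter $\eps>0$, define
\[
\Phi=\Big(\phi-\eps\,\dd_x\big(\chi(\rho/8)\mu_\lambda\big)\Big)\wedge\dd y+\dd\alpha .
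\]
This form is bounded and measurable. It is weakly closed, because its middle term is the distributional differential of $-\eps\chi(\rho/8)\mu_\lambda\wedge\dd y$. Over $U$, \eqref{eqlow} and \eqref{equp} give
\begin{align}
1-\phi(\zeta)+\eps\,\dd_x\mu_\lambda(\zeta)&\ge c\,\eps\rho^\kappa\ex(p,\zeta)&&\text{on }\{\rho\le8\},\label{eqin}\\
\big|\dd_x(\chi(\rho/8)\mu_\lambda)(\zeta)\big|&\le C_1\,\ex(p,\zeta)&&\text{everywhere},\label{eqout}
\end{align}
provided that $\eps$ is small.

To pay for the cutoff, we enlarge the metric on $\{8\le\rho\le16\}$. In $\{6\le\rho\le18\}$, $M_0$ is smooth with uniformly bounded geometry. Near $M_0$ consider the quadratic form
\[
\dist(z,M_0)^2g_0+|\Pi\,\cdot\,|^2,
\]
where $\Pi$ is the Euclidean normal projection at the nearest point of $M_0$. Interpolate it with $g_0$ at a fixed small distance from $M_0$. Then multiply by a cutoff supported in $\{7<\rho<17\}$ and equal to $1$ on $\{8\le\rho\le16\}$. The result is a smooth quadratic form $Q\ge0$ with uniformly bounded derivatives, which vanishes on $TM_0$.

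We claim that on $\{8\le\rho\le16\}$, over $U$,
\begin{equation}\label{eqQ}
\ex(p,\zeta)\le C_2\big(\tr_\xi Q+1-s\phi(\zeta)\big),
\end{equation}
where the trace is taken with respect to $g_1$. Let $r^2$ be the quantity in parentheses. We may assume that $r$ is small. Then $z$ is within $Cr$ of a point $z'\in M_0$, and $\xi$ is within $Cr$ of $\pm T_{z'}M_0$. Moving $z'$ along $M_0$ by at most $Cr$, we may assume that it has the same $y$-coordinate as $z$. The sign is $+$, because $\phi$ is uniformly continuous here and $s\phi(\zeta)$ is close to $1$. Finally $1-s\le r^2$, so \eqref{eqsplit} gives \eqref{eqQ}.

For a large constant $A$, set
\[
g_3=g_2+A\eps\,Q .
\]

\begin{lem}\label{lemmin}
There is $A$ such that, for all small $\eps$ and all $t\le t_0(\eps)$, $M_0$ is area-minimizing in $g_3$.
\end{lem}
\begin{proof}
We apply Fact \ref{fctcal}. Let $\xi$ be a $g_1$-unit simple $d$-vector. Over $K$, and on $\{\rho\ge16\}$, we have $\Phi=\phi\wedge\dd y$ and $g_3\ge g_1$. So $\Phi(\xi)\le|\xi|_{g_3}$ there.

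On $\{8\le\rho\le16\}$, over $U$, we have $g_2=g_1$ and $\alpha=0$. If $A\eps\le1$, then $|\xi|_{g_3}\ge1+c_2A\eps\tr_\xi Q$ for a constant $c_2\in(0,1]$. By \eqref{eqout} and \eqref{eqQ},
\[
|\xi|_{g_3}-\Phi(\xi)\ge c_2A\eps\tr_\xi Q+1-s\phi(\zeta)-C_1\eps\,\ex\ge\Big(\frac{c_2A}{C_2}-C_1\Big)\eps\,\ex .
\]
We fix $A$ so that this is nonnegative, and then take $\eps\le1/A$.

On $\{\rho\le8\}$, over $U$, use $g_3\ge g_2$, \eqref{eqG} and \eqref{eqin}:
\begin{align*}
|\xi|_{g_3}-\Phi(\xi)&\ge G(z,\xi)+(1-s)+s\big(1-\phi(\zeta)+\eps\,\dd_x\mu_\lambda(\zeta)\big)\\
&\ge\tfrac12(1-s)+sc\,\eps\rho^\kappa\ex-Ct^{\delta/2}\rho^\kappa\ex\\
&\ge\big(c\,\eps-Ct^{\delta/2}\big)\rho^\kappa\ex .
\end{align*}
The last step uses $c\,\eps\rho^\kappa\ex\le\frac12$. The result is nonnegative once $t$ is small in terms of $\eps$.

It remains to check the limit condition at points $z=(x,y)\in M_0$ with $x\ne0$. Let $\xi_0=\zeta_0\wedge T$ be the tangent plane there. The form $\phi\wedge\dd y+\dd\alpha$ is continuous at $z$. Its value on $\xi_0$ is $|\xi_0|_{g_2}=|\xi_0|_{g_3}$; over $U$ this is the identity $G(z,\xi_0)=0$, and over $K$ it is clear. At a nearby point $(x',y')$, the remaining term of $\Phi$ vanishes if $y'\in K$. Otherwise its value on $\xi_0$ is at most $C_1\eps\,\ex(x'/\lambda(y'),\zeta_0)$ in absolute value, by \eqref{eqout}. This tends to $0$ as $(x',y')\to z$, because the slices of $M_0$ vary continuously in $C^1$ near $x$.
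\end{proof}

\subsection{Proof of Theorem \ref{thmg}}
Let $g=\Psi_*g_3$. Since $\Psi$ is a $C^1$ diffeomorphism, $M=\Psi(M_0)$ is area-minimizing in $g$ by Lemma \ref{lemmin}. Lemma \ref{lemsing} describes its singular set and tangent cones. It remains to check that $g$ is smooth and close to $g_0$.

On $\{\rho>0.6\}$ we have $g=g_3$. By (S4) and the properties of $g_1$ and $Q$, this metric is smooth, and its $C^j$ distance to $g_0$ is at most $C_j(\eps+t^{\delta/2})$.

On $\{\rho<1\}$ we have $g'=\Psi^*g_0$, so
\[
g=e^{2\varphi\circ\Psi^{-1}}g_0 .
\]
The map $\Psi^{-1}$ preserves $y$ and changes $\rho$ by a bounded factor. Each of its derivatives is bounded by a power of $\rho^{-1}$. Since $\varphi\in\cS^\infty$, (S4) shows that every derivative of $\varphi\circ\Psi^{-1}$ is $O(\lambda^{\delta/2})$. Thus $g$ is smooth on $\{\rho<1\}$, agrees with $g_0$ to infinite order over $K$ there, and is within $C_jt^{\delta/2}$ of $g_0$ in $C^j$. Choosing first $\eps$ and then $t$ small completes the proof.\qed

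\subsection{Proofs of Theorems \ref{thmh} and \ref{thmc}}
Theorem \ref{thmc} follows from Lemma \ref{lemc} and Theorem \ref{thmg}. Likewise, Lemma \ref{lemh} shows that the cones of Theorem \ref{thmh} realize all closed sets.

In the hypersurface case, $M$ is the boundary of a set $E$. A compactly supported mod $2$ cycle of finite mass bounds a bounded set $O$ of finite perimeter. The mod $2$ mass of $M+\partial O$ is the perimeter of $E\triangle O$, and $\partial(E\triangle O)$ is an integral competitor for $M$. So $M$ is area-minimizing mod $2$.

If $\bC$ is strictly minimizing or is not strictly stable, then $\gamma_1=\gamma_2=\gamma^+\ge-(n-2)/2$. If $n=7$, Simons' estimate $\Lambda\le-(n-1)$ \cite{Sms} gives $\gamma_i\ge\gamma^-\ge-3>-7/2$.\qed

\section{Discussions}\label{secdisc}
\subsection{The condition on the decay exponents}
We know of no regular area-minimizing hypercone that violates the hypothesis of Theorem \ref{thmh}, but we cannot prove that the hypothesis always holds or that it can be removed. For $n=7$, Halavati, Lihn and Spolaor have announced that every singular minimizing hypercone is quadratic, as reported in \cite{SS}. Our argument does not use this.

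\subsection{The condition on the degree}
The bound $k\le m$ in Lemma \ref{lemc} is sharp. Suppose that \eqref{eqlow} and \eqref{equp} hold for $S=\{F=1\}$ and $\phi=\omega^m/m!$, with some $\kappa$. For almost every $b\in\C$ near $2$, they hold almost everywhere on $S'=\{F=b\}$. Along $S'$ we have $\phi=1$ and $\ex\approx\jp^{-2k}$. Stokes' theorem for $\chi(|p|/r)\mu$ gives
\[
\int_{S'\cap B_r}\jp^{\kappa-2k}\le Cr^{2m+\kappa-2k}\qquad\text{for all large }r .
\]
This forces $\kappa>2(k-m)$, which is incompatible with $\kappa<2$ when $k>m$. In particular, our method does not apply to singular complex curves in $\C^2$.

\subsection{What remains of Almgren's question}
For hypersurfaces with $d\le7$, and for $d\le2$ in any codimension, the dimension bounds rule out singular sets of positive dimension. By \cite{Liu1,Liu3} and Corollary \ref{cor}, singular sets of non-integer dimension exist in smooth metrics in all other cases, except possibly in codimension two with $d=3$ or $d=4$. In codimension two we also do not know whether non-integer dimensions between $d-4$ and $d-2$ occur. Our metrics are flat to infinite order along the singular set, and the question for analytic metrics, including the Euclidean one, remains open.

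\end{document}
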